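\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Arakelov Type Inequalities via Harmonic Forms]{Arakelov Type Inequalities and Hyperbolicity via Harmonic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

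\begin{abstract}
We give a short proof of Shentu's theorem on K\"ahler families over a projective base of any dimension. The degeneration theory of Hodge structures is replaced by the Ahlfors--Schwarz lemma and by the fact that a harmonic form has the least norm in its class. One construction yields both parts of the theorem.
\begin{itemize}
\item {\bf Hyperbolicity:} The base is of log general type if a pluricanonical direct image has big determinant after semistable reduction.
\item {\bf Weak boundedness:} The Arakelov inequality for $n$-dimensional fibers holds with the constant $n/2$ on every movable class. If the boundary is not log canonical, the pseudo-effectivity hypothesis is imposed on a log resolution. An example shows that the original statement is false without such a correction.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}
The ground field is $\bC$. Consider a non-isotrivial family $f:Y\to X$ of curves of genus $g\geq2$ over a projective curve, smooth outside a finite set $D$. The work of Par\v{s}in \cite{Par} and Arakelov \cite{Ara} on the Shafarevich conjecture isolates several properties of such a family. Two of them concern us.
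\begin{description}
\item[Hyperbolicity] The degree of $\omega_X(D)$ is positive.
\item[Weak boundedness] The degree of $f_\ast(\omega_{Y/X}^{\otimes k})$ has an upper bound depending only on $g$, $k$, $\#D$ and the genus of $X$.
\end{description}
Viehweg--Zuo \cite{VZ01,VZ02,VZ06} treated higher dimensional fibers by means of the Hodge theory of a cyclic covering. Over higher dimensional bases their method is combined with the results of Campana--P\u{a}un \cite{CP} on logarithmic cotangent bundles. In this way Popa--Schnell \cite{PS} proved hyperbolicity for families of maximal variation whose fibers have good minimal models, and Kov\'acs--Taji \cite{KT} proved an Arakelov inequality for canonically polarized fibers. The main theorem of Shentu \cite[Theorem 1.1]{Sh} addresses both properties for K\"ahler families. Our aim is a simpler proof of it.

\subsection{The Arakelov type inequality}
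The ramified divisor $R_f$ and the notion of a strictly semistable reduction in codimension one are recalled in \S\ref{sec_ss}.

\begin{thm}\label{thm_main}
Let $X$ be a smooth projective variety of dimension $d\geq1$, let $Y$ be a complex manifold of dimension $d+n$, and let $f:Y\to X$ be proper and surjective. Suppose that $f$ is a K\"ahler submersion outside an effective divisor $D_f\subset X$. Let $(X',D')$ be a log resolution of $(X,D_f)$.
\begin{enumerate}
\item If $\det\wt f_\ast(\omega_{\wt Y/\wt X}^{\otimes k})$ is big for some $k\geq1$ and some strictly semistable reduction in codimension one $\wt f:\wt Y\to\wt X$ of $f$, then $\omega_X(D_f)$ is big.
\item Suppose that $\omega_{X'}(D')$ is pseudo-effective. Then for all $k,r\geq1$ and every coherent subsheaf $W\subset f_\ast(\omega_{Y/X}^{\otimes k})^{\otimes r}$ of positive rank, the class
\begin{align}\label{eq_psef}
rk\left(\frac n2(K_X+D_f)+R_f\right)-\frac{c_1(W)}{\rank W}
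\end{align}
is pseudo-effective. In particular,
\begin{align}\label{eq_ineq1}
\frac{c_1(W)A_1\cdots A_{d-1}}{\rank W}\leq rk\left(\frac n2(K_X+D_f)+R_f\right)A_1\cdots A_{d-1}
\end{align}
for all semiample divisors $A_1,\dots,A_{d-1}$, and
\begin{align}\label{eq_ineq2}
\mu_\alpha(W)\leq rk\big(n(K_X+D_f)+R_f\big)\cdot\alpha+\frac{D_f\cdot\alpha}{\rank W}
\end{align}
for all movable classes $\alpha$.
\end{enumerate}
\end{thm}

Claim (1), (\ref{eq_ineq1}) and (\ref{eq_ineq2}) are the conclusions of \cite[Theorem 1.1]{Sh}. The pseudo-effectivity of (\ref{eq_psef}) improves (\ref{eq_ineq2}): it replaces $n$ by $n/2$ and removes the last term.

One hypothesis differs. Claim (2) is stated in \cite{Sh} under the assumption that $\omega_X(D_f)$ is pseudo-effective, although the proof there uses this assumption on a log resolution. The two conditions are equivalent when $(X,D_f)$ is log canonical, for instance when $D_f$ is a reduced normal crossing divisor. Indeed, $K_{X'}+D'$ is then the pullback of $K_X+D_f$ plus an effective exceptional divisor. For arbitrary $D_f$ the statement as printed in \cite{Sh} is false.

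\begin{exmp}[a boundary which is not log canonical]\label{exmp}
Let $\sE\subset\bP^2\times\bP^1$ be the total space of the Hesse pencil. It is a smooth surface of bidegree $(3,1)$, so $\omega_{\sE/\bP^1}$ is the pullback of $\sO_{\bP^1}(1)$. Its singular fibers are four triangles. Let $X'$ be the blowup of $X=\bP^3$ along a line $\ell$, with its smooth projection to $\bP^1$, and let $f:Y=\sE\times_{\bP^1}X'\to X$. Take for $D_f$ the four planes through $\ell$ which correspond to the triangles. Then $K_X+D_f\sim0$ and $R_f=0$, while $W=f_\ast(\omega_{Y/X}^{\otimes k})$ equals $\sO_X(k)$ outside $\ell$. On the class of a line, (\ref{eq_ineq1}) would say $k\leq0$ and (\ref{eq_ineq2}) would say $k\leq4$.
\end{exmp}

Remark \ref{rmk_general} gives an inequality, with an error term, that holds for every $D_f$.

\subsection{The method and earlier work}
The cyclic covering of Viehweg--Zuo degenerates over $D_f$ and also over an auxiliary divisor. The central difficulty is to show that the auxiliary divisor contributes nothing. For this purpose the Hodge bundles are usually extended across both divisors. This is done with Hodge modules in \cite{PS}. It is done with norm estimates, parabolic prolongations and Steenbrink's theorem in \cite{Sh}, and with canonical extensions in the recent papers \cite{Sh26,Pf,Xu}.

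We do not extend the Hodge bundles. Near the auxiliary divisor the classes that matter are represented by bounded forms on fibers of constant volume, so their Hodge norms are bounded (Lemma \ref{lem_key}). Near $D_f$ the Schwarz lemma reduces their growth to that of a fiber integral. This integral is multiplicative in fiber products and is unchanged by base change. Hence the singularities of fiber products play no role, and Claim (2) needs no semistable reduction.

The constant $n/2$ comes from counting Jordan blocks (Lemma \ref{lem_jordan}). This also repairs a step of \cite{Sh}, where $c_1(\Omega_X(\log D_f)^{\otimes p})$ is taken to be $p(K_X+D_f)$ instead of $pd^{p-1}(K_X+D_f)$. The later paper \cite{Sh26} has the correct factor and a larger constant.

Besides classical Hodge theory and the foundations of complex geometry, we use only the two results of Campana--P\u{a}un recalled in Theorem \ref{thm_CP}. Both are used in \cite{Sh} as well.

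Several ingredients are borrowed. The fiber product trick is due to Viehweg \cite{Vie}. The cyclic covering and the Higgs sheaf generated by its tautological form are due to Viehweg--Zuo, and the forms in Lemma \ref{lem_key} are a Dolbeault version of their comparison map. The negativity of the kernel of a Higgs field goes back to Zuo \cite{Zuo} and Brunebarbe \cite{Bru}.

The closest recent work is that of Xu \cite{Xu} and Pfammatter \cite{Pf}. They use the commutative algebra generated by the Higgs field to bound slopes with respect to a nef log canonical class, for projective semistable families. Xu proves, through canonical extensions, that the dual determinant of the generated Higgs sheaf is pseudo-effective \cite[Lemma 3.1]{Xu}. We use the same determinant and the same plurisubharmonic extension argument. Xu also uses fiber integral estimates of Takayama (cf.\ \cite{Tak}), as we do in Lemma \ref{lem_growth}, and obtains an inequality for movable classes \cite[\S3.5]{Xu}. We claim no priority for the constant in the projective case.

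Section 2 collects the classical facts on Hodge metrics. Section 3 contains the construction and an abstract form of the inequality. Section 4 deduces Theorem \ref{thm_main}.

\medskip
{\bf Notations:}
\begin{itemize}
\item Fibers may be disconnected, but every component of a smooth total space dominates the base. A {\bf K\"ahler submersion} is a proper submersion such that every point of the base has a neighborhood with K\"ahler preimage. This holds whenever there is a relative K\"ahler form.
\item A {\bf log resolution} of $(X,D_f)$ is a birational morphism $\pi:X'\to X$ of smooth projective varieties, isomorphic over $X\setminus D_f$, such that $D'=\pi^{-1}(D_f)_{\rm red}$ is a simple normal crossing divisor.
\item A class $\alpha\in N_1(X)$ is {\bf movable} if it is nonnegative on effective divisors. We put $\mu_\alpha(W)=c_1(W)\cdot\alpha/\rank W$ and $\det W=(\wedge^{\rank W}W)^{\vee\vee}$.
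\item A {\bf general point} is any point of a suitable dense Zariski open subset. Near a general point of a prime divisor $\Gamma$ we use coordinates $(t,w)$ with $\Gamma=\{t=0\}$. A function has {\bf logarithmic growth along $\Gamma$} if near each such point it is $O(|\log|t||^c)$ as $t\to0$, for some $c$. In local estimates, line bundles on the base are trivialized by holomorphic frames.
\end{itemize}

\section{Hodge metrics}
\subsection{Consequences of the curvature formula}
Let $(H,\theta)$ be the Higgs bundle of a polarized real variation of Hodge structure on a complex manifold $X^o$, endowed with the Hodge metric. We write $\theta_\xi$ for the contraction of $\theta$ with a tangent vector $\xi$. These endomorphisms are nilpotent and commute with each other. The next lemma is well known (for (2) see \cite{GS} and \cite[Theorem 1]{Sim}).

\begin{lem}\label{lem_curv}
\begin{enumerate}
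\item If $u$ is a nowhere zero local holomorphic section of $H$ with $\theta u=0$, then $\log|u|$ is plurisubharmonic.
\item If $X^o=\Delta^\ast\times\Delta^{d-1}$ with coordinates $(t,w)$, then $\theta_{t\partial_t}$ and the $\theta_{\partial_{w_i}}$ are bounded near the origin.
\end{enumerate}
\end{lem}
\begin{proof}
Pull back to a unit disc with coordinate $z$ and put $\vartheta=\theta_{\partial_z}$. By Griffiths' formula \cite[Theorem 5.2]{Gri} the curvature of $H$ is $(\vartheta^\ast\vartheta-\vartheta\vartheta^\ast)\,dz\wedge d\bar z$. Thus $\vartheta u=0$ implies
\begin{align}\label{eq_curv}
\partial_z\partial_{\bar z}\log|u|^2\geq|\vartheta^\ast u|^2/|u|^2,
\end{align}
which gives (1).

A nonzero nilpotent matrix is not normal. By compactness, $|[\vartheta^\ast,\vartheta]|^2\geq c|\vartheta|^4$ with $c>0$ depending only on $\rank H$. Applied to the section $u=\vartheta$ of ${\rm End}(H)$, (\ref{eq_curv}) gives $\partial_z\partial_{\bar z}\log|\vartheta|^2\geq c|\vartheta|^2$ wherever $\vartheta\neq0$. The Ahlfors--Schwarz lemma \cite{Ahl} then gives $|\vartheta(0)|^2\leq2/c$. For (2), use the discs $z\mapsto(te^z,w)$ and $z\mapsto(t,w+ze_i/2)$, where $e_i$ is the $i$th coordinate vector.
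\end{proof}

\begin{lem}\label{lem_ext}
Let $P$ be a line bundle and $\Sigma$ a reduced divisor on a smooth projective variety $X$. Suppose that $P^{-1}|_{X\setminus\Sigma}$ has a smooth hermitian metric with the following properties: for each local frame $u$ of $P^{-1}$ on $X$, the function $\log|u|$ is plurisubharmonic off $\Sigma$, and $|u|$ has logarithmic growth along the components of $\Sigma$. Then $P$ is pseudo-effective.
\end{lem}
\begin{proof}
Near a general point of a component of $\Sigma$, the function $\log|u|+\epsilon\log|t|$ tends to $-\infty$ as $t\to0$, for every $\epsilon>0$. By the maximum principle in $t$, it is at most the supremum of $\log|u|$ on a fixed compact set $\{|t|=\delta,\ |w|\leq\delta\}$. Letting $\epsilon\to0$ shows that $\log|u|$ is bounded above. It therefore extends plurisubharmonically across these points, and then across the remaining set of codimension $\geq2$ \cite{GR}. The extensions are the weights of a singular metric on $P$ with semipositive curvature current.
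\end{proof}

\subsection{K\"ahler families}
Let $h:Z^o\to X^o$ be a K\"ahler submersion with fibers $Z_x$ of dimension $N$. The Higgs bundle of $R^Nh_\ast\bR$ is $E=\bigoplus_{p=0}^NR^ph_\ast\Omega^{N-p}_{Z^o/X^o}$. Here $\theta_\xi$ is the cup product with the Kodaira--Spencer class of $\xi$ \cite[\S10.2]{Voi}, and $\theta_\xi^{N+1}=0$.

Let $\xi$ be a local holomorphic vector field and $\wt\xi$ a smooth lift of type $(1,0)$. Then $\dbar\wt\xi$ takes vertical values and represents the Kodaira--Spencer class on each fiber. Up to sign, the operator $\dbar\iota_{\wt\xi}+\iota_{\wt\xi}\dbar$ is the contraction with $\dbar\wt\xi$. So if $\beta$ is a smooth $(N-p,p)$-form on the total space which is $\dbar$-closed on each fiber, then
\begin{align}\label{eq_theta}
\theta_\xi\big[\beta|_{Z_x}\big]=\pm\big[(\iota_{\wt\xi}\,\dbar\beta)|_{Z_x}\big].
\end{align}

\begin{lem}\label{lem_harm}
There is a subvariation of $R^Nh_\ast\bR$, polarized by the intersection form, whose Higgs bundle $H\subset E$ contains $h_\ast\Omega^N_{Z^o/X^o}$ and has the following property. Let $\kappa$ be any K\"ahler form on a neighborhood of $Z_x$, and let $\beta$ be a $\dbar$-closed $(N-p,p)$-form on $Z_x$ with $[\beta]\in H_x$. Then the Hodge norm satisfies
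\begin{align}\label{eq_harm}
|[\beta]|^2\leq\int_{Z_x}|\beta|_\kappa^2\,\frac{\kappa^N}{N!}.
\end{align}
\end{lem}
\begin{proof}
Let $\bK$ be the kernel of the sheaf map $R^2h_\ast\bR\to R^2h_\ast\sO_{Z^o}$. It is a local system by the identity theorem, and its sections have type $(1,1)$ everywhere. The classes whose cup product with $\bK$ vanishes therefore form a subvariation $\bH\subset R^Nh_\ast\bR$. Its complexification contains the classes of type $(N,0)$, because $H^{N+1,1}(Z_x)=0$.

Every $\kappa$ as in the statement defines a local section of $\bK$, so $\bH_x$ consists of $\kappa$-primitive classes. By the Hodge--Riemann relations \cite[\S6.3]{Voi}, the intersection form (with the usual sign) polarizes $\bH$, and the Hodge norm of a class is the $L^2$ norm of its $\kappa$-harmonic representative. This representative minimizes the $L^2$ norm in its Dolbeault class.
\end{proof}

\section{The determinant of Viehweg--Zuo's Higgs sheaf}\label{sec_VZ}
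\subsection{Setting}
Let $f:Y\to X$ be as in Theorem \ref{thm_main}, and put $U=X\setminus D_f$. Fix $k,m\geq1$ and put $\sF=f_\ast(\omega_{Y/X}^{\otimes k})$ and $N=mn$. The sheaf $\sF$ is algebraic by Grauert's theorem and GAGA. It is torsion free, hence locally free in codimension one.

Let $g:V\to X$ be the $m$-fold fiber product of $Y$ over $X$. This is a compact complex space, and $g$ is a K\"ahler submersion over $U$. The line bundle $\omega=\bigotimes_i{\rm pr}_i^\ast\omega_{Y/X}$ on $V$ equals $\Omega^N_{V/X}$ over $U$. A local section $u$ of $\sF^{\otimes m}$ gives a section of $\omega^{\otimes k}$, and so a $k$-canonical form $u_x$ on $V_x=(Y_x)^m$ for $x\in U$. Define
$$I(u)(x)=\int_{V_x}|u_x|^{2/k}.$$
Fubini's theorem and the triangle inequality give
\begin{align}\label{eq_I}
I(u\otimes v)=I(u)I(v),\qquad I(u+v)\leq2I(u)+2I(v).
\end{align}

\begin{defn}
Let $L$ be a line bundle on $X$. A nonzero rational section $s$ of $\sF^{\otimes m}\otimes L^{-k}$ is {\bf moderate} if it is regular on $U\setminus S$ for some closed algebraic set $S\subset X$ of codimension $\geq2$, and $I(s)$ has logarithmic growth along every component of $D_f$.
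\end{defn}

In the rest of this section $D=D_f$ is a reduced simple normal crossing divisor. We write $\Omega=\Omega_X(\log D)$ and $T=\Omega^\vee$.

\subsection{The construction}
\begin{thm}\label{thm_VZ}
Suppose that $\sF^{\otimes m}\otimes L^{-k}$ has a moderate section $s$. Then there are integers $q\geq1$, $e\geq0$ and $0\leq e'\leq dNq$, and a pseudo-effective line bundle $P$, such that $M=L^{q}\otimes P$ admits nonzero morphisms
$$M\to\Omega^{\otimes e}\qquad\text{and}\qquad\Omega^{\otimes e'}\to\omega_X(D)^{Nq}\otimes M^{-2}.$$
\end{thm}
We prove this in four parts.

\subsubsection{The cyclic covering}
Put $B=\omega\otimes g^\ast L^{-1}$. Choose an effective divisor $C$ such that $s$ extends to a global section of $\sF^{\otimes m}\otimes L^{-k}(kC)$. The $k$th roots of this section form an analytic subset of the total space of $B\otimes g^\ast\sO_X(C)$, finite over $V$. Keep the components which dominate $X$, and let $Z$ be a projective desingularization of their union which is an isomorphism over the smooth locus \cite{Wlo}.

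We get a compact manifold $Z$, a projective morphism $\varpi:Z\to V$, and a meromorphic section $\tau$ of $\varpi^\ast B$ with $\tau^k=\varpi^\ast s$. This equation shows that $\tau$ is holomorphic over $U\setminus S$. Put $h=g\varpi$. Let $\Sigma$ be a reduced divisor containing $D$, $S$, $C$ and the critical values of $h$. Over $X^o=X\setminus\Sigma$ the map $h$ is a submersion of relative dimension $N$.

The source of a projective morphism to a K\"ahler manifold is K\"ahler over relatively compact open sets \cite[Lemma 4.4]{Fuj}. Hence every point of $U$, \emph{including the points of $\Sigma\cap U$}, has a neighborhood over which $V$ and $Z$ carry K\"ahler forms $\kappa_V$ and $\kappa_Z$. Adding $\varpi^\ast\kappa_V$ to $\kappa_Z$, we arrange that
\begin{align}\label{eq_kahler}
\kappa_Z\geq\varpi^\ast\kappa_V.
\end{align}
In particular, Lemma \ref{lem_harm} provides $H\subset E$ on $X^o$.

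Pulling back relative $N$-forms turns $\tau$ into a section $\sigma$ of $h_\ast\Omega^N_{Z/X}\otimes L^{-1}\subset H\otimes L^{-1}$ on $X^o$. For $x\in X^o$ the map $Z_x\to V_x$ is a $k$-sheeted covering over $\{s_x\neq0\}$, and $\sigma_x$ vanishes elsewhere. So
\begin{align}\label{eq_sigma}
|\sigma|^2=k\,I(s).
\end{align}
By generic base change and the K\"unneth formula, $s_x\neq0$ for general $x$. Thus $\sigma\neq0$.

Next, $E$, $\theta$ and $\sigma$ are algebraic on $X^o$. Indeed, the sheaves $R^ph_\ast\Omega_{Z/X}^{N-p}$ are coherent on all of $X$. Let $F^i\subset\Omega_Z^\bullet$ be the ideal generated by $h^\ast\Omega_X^i$. Then $\theta$ is obtained from the connecting map of $0\to F^1/F^2\to\Omega_Z^\bullet/F^2\to\Omega^\bullet_{Z/X}\to0$ and the map $h^\ast\Omega^1_X\otimes\Omega_{Z/X}^{\bullet-1}\to F^1/F^2$. Likewise $\sigma$ is obtained from $\tau$ and the maps $\varpi^\ast\omega\leftarrow\varpi^\ast\bigotimes_i{\rm pr}_i^\ast\Omega^n_{Y/X}\to\Omega^N_{Z/X}$. All these are morphisms of coherent sheaves on $Z$ (for $\tau$, after twisting by $C$), and those which have to be inverted are isomorphisms over $X^o$. GAGA applies to their direct images.

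\subsubsection{The estimate along $\Sigma$}
\begin{lem}\label{lem_key}
Let $x_0$ be a general point of a component $\Gamma$ of $\Sigma$, and let $\xi_1,\dots,\xi_p$ be sections of $T$ near $x_0$. Then $|\theta_{\xi_p}\cdots\theta_{\xi_1}\sigma|=O(|\log|t||^c)$ near $x_0$ for some $c$.
\end{lem}
\begin{proof}
{\bf Case I: $\Gamma\subset D$.} The $\theta_{\xi_j}$ are bounded by Lemma \ref{lem_curv}(2), and $|\sigma|$ has logarithmic growth by (\ref{eq_sigma}).

{\bf Case II: $\Gamma\not\subset D$.} We show that the norm is bounded. Work over a small ball $O\subset U\setminus S$ around $x_0$, on which $L$ is trivial and (\ref{eq_kahler}) holds. Over all of $O$ the map $g$ is a submersion and $B=\Omega^N_{V/X}$. Choose on $g^{-1}(O)$ smooth $(1,0)$-lifts $v_j$ of the $\xi_j$, and a smooth $B^{-1}$-valued $(N,0)$-form $\eta_0$ lifting the section $1$ of $\Omega^N_{V/X}\otimes B^{-1}$. Define
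$$\eta_j=\iota_{v_j}\dbar\eta_{j-1}\quad\text{on }g^{-1}(O),\qquad\beta_j=\tau\cdot\varpi^\ast\eta_j\quad\text{on }h^{-1}(O).$$
Then $\beta_j$ is an ordinary smooth $(N-j,j)$-form.

Each $\dbar\eta_j$ restricts to zero on the fibers of $g$. This is clear for $j=0$. It follows in general by induction, since $\dbar\eta_j$ is, up to sign, the contraction of $\dbar\eta_{j-1}$ with $\dbar v_j$, which takes vertical values. As $\dbar\beta_j=\tau\cdot\varpi^\ast\dbar\eta_j$, the form $\beta_j$ is $\dbar$-closed on the smooth fibers of $h$.

Let $x\in O\setminus\Sigma$, and let $\wt\xi_j$ be a $(1,0)$-lift of $\xi_j$ near $Z_x$. At each point $d\varpi(\wt\xi_j)-v_j$ is vertical for $g$, and $\dbar\eta_{j-1}$ vanishes when all its arguments are vertical. Hence $\iota_{\wt\xi_j}\dbar\beta_{j-1}$ and $\beta_j$ have the same restriction to $Z_x$. Since $\beta_0|_{Z_x}=\sigma_x$, formula (\ref{eq_theta}) yields
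$$(\theta_{\xi_p}\cdots\theta_{\xi_1}\sigma)(x)=\pm\big[\beta_p|_{Z_x}\big].$$
The form $\beta_p$ is smooth on the whole of $h^{-1}(O)$ and $h$ is proper. After shrinking $O$, its pointwise $\kappa_Z$-norm is therefore at most a constant $c_0$. By (\ref{eq_harm}),
$$|\theta_{\xi_p}\cdots\theta_{\xi_1}\sigma|^2(x)\leq c_0^2\int_{Z_x}\frac{\kappa_Z^N}{N!}.$$
The right side is independent of $x$, because $\kappa_Z$ is closed and $O\setminus\Sigma$ is connected.
\end{proof}

\subsubsection{A lemma on commuting nilpotent operators}
\begin{lem}\label{lem_jordan}
Let $Q$ be a vector space of dimension $q$ and let $\sigma\in Q$. Let $\theta:\bC^d\to{\rm End}(Q)$ be a linear map whose values commute and satisfy $\theta_\xi^{N+1}=0$. Given monomials $\chi_1,\dots,\chi_q$ in $d$ variables, put
\begin{align}\label{eq_Phi}
\Phi(\xi_1,\dots,\xi_d)=\bigwedge_{j=1}^q\chi_j(\theta_{\xi_1},\dots,\theta_{\xi_d})\sigma\ \in\ \det Q,
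\end{align}
viewed as a function of the matrix with columns $\xi_i$. Then $(\det\gamma)^{Nq}\,\Phi(\gamma^{-1})^2$ is a polynomial in the entries of $\gamma\in{\rm GL}_d(\bC)$.
\end{lem}
\begin{proof}
The rational function $\Phi(\gamma^{-1})$ has poles only on the irreducible hypersurface $\{\det\gamma=0\}$. We have to bound the pole order by $Nq/2$. Every matrix of rank $d-1$ is the point $z=0$ of a curve $\gamma(z)=\gamma_1\,{\rm diag}(z,1,\dots,1)\,\gamma_2$ with $\gamma_1,\gamma_2$ invertible, and $\det\gamma(z)$ has a simple zero there. So it suffices to bound the pole order on such curves.

The columns of $\gamma(z)^{-1}$ have the form $\xi_i=c_iz^{-1}v+\xi_i'$, with $c_i$, $v$ and $\xi'_i$ constant. By commutativity, each factor of (\ref{eq_Phi}) lies in $\sum_{a\geq0}z^{-a}\theta_v^a(Q)$. Take a basis of $Q$ made of Jordan chains $u,\theta_vu,\dots,\theta_v^{b-1}u$. Their lengths satisfy $b\leq N+1$ and add up to $q$. The coordinate of each factor along $\theta_v^au$ has a pole of order at most $a$. Hence the determinant has a pole of order at most $\sum b(b-1)/2\leq Nq/2$.
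\end{proof}

\subsubsection{Proof of Theorem \ref{thm_VZ}}
{\bf Step 1: The first morphism.} Let $Q\subset H$ be spanned by all the local sections $\theta_{\xi_p}\cdots\theta_{\xi_1}\sigma$ with $p\geq0$. It is a $\theta$-stable algebraic subsheaf of $E$. After enlarging $\Sigma$, it is a subbundle of rank $q\geq1$. Fix a point $x\in X^o$ and a basis $\xi_1,\dots,\xi_d$ of $T_x$, and choose monomials $\chi_j$ such that the factors in (\ref{eq_Phi}) form a basis of $Q_x$.

With these monomials, (\ref{eq_Phi}) defines over $X^o$ a nonzero map $\Phi:T^{\oplus d}\to\det Q\otimes L^{-q}$. On each fiber it is a homogeneous polynomial of degree $e=\sum\deg\chi_j$. Extend $\det Q$ to a line bundle $P^{-1}$ on $X$ and put $M=L^q\otimes P$. Then $\Phi$ is a nonzero rational section of $\Sym^e(\Omega^{\oplus d})\otimes M^{-1}$. Twisting $P$ by a divisor, whose support we add to $\Sigma$, we arrange that $\Phi$ has neither zeros nor poles in codimension one. Thus $\Phi$ is regular on $X$. Since $\Sym^e(\Omega^{\oplus d})$ embeds in a direct sum of copies of $\Omega^{\otimes e}$, we obtain a nonzero morphism $M\to\Omega^{\otimes e}$.

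{\bf Step 2: $P$ is pseudo-effective.} Give $P^{-1}|_{X^o}=\det Q\subset\wedge^qH$ the Hodge metric. The Higgs field of $\wedge^qH$ acts on $\det Q$ by the trace of $\theta|_Q$, which is zero by nilpotency. By Lemma \ref{lem_curv}(1), $\log|u|$ is plurisubharmonic on $X^o$ for each local frame $u$ of $P^{-1}$.

The section $\Phi$ does not vanish at a general point of a component of $\Sigma$. Near such a point we may therefore take $u=\Phi(\xi_1,\dots,\xi_d)$, for suitable local sections $\xi_i$ of $T$. The norm of the wedge product (\ref{eq_Phi}) is at most the product of the norms of its factors. It has logarithmic growth by Lemma \ref{lem_key}, and Lemma \ref{lem_ext} applies.

{\bf Step 3: The second morphism.} For a basis $\zeta=(\zeta_1,\dots,\zeta_d)$ of a fiber of $\Omega$, with dual basis $\zeta^\vee$, put
$$\Psi(\zeta)=(\zeta_1\wedge\cdots\wedge\zeta_d)^{Nq}\otimes\Phi(\zeta^\vee)^2\ \in\ \omega_X(D)^{Nq}\otimes M^{-2}.$$
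This is a nonzero holomorphic map on the frame bundle of $\Omega$ over all of $X$, homogeneous of degree $e'=dNq-2e$. Over $X^o$ it is polynomial on each fiber by Lemma \ref{lem_jordan}. In particular $e'\geq0$. In a local trivialization, the coefficients of this polynomial are fixed linear combinations of its values at finitely many invertible matrices. They therefore extend holomorphically across $\Sigma$. Polarizing $\Psi$ gives a nonzero morphism $(\Omega^{\oplus d})^{\otimes e'}\to\omega_X(D)^{Nq}\otimes M^{-2}$, and this is nonzero on one of the summands $\Omega^{\otimes e'}$.\qed

\subsection{An abstract Arakelov inequality}
\begin{thm}[Campana--P\u{a}un {\cite[Theorems 7.11 and 1.3]{CP}}]\label{thm_CP}
Let $D$ be a reduced simple normal crossing divisor on a smooth projective variety $X$, and let $e\geq1$.
\begin{enumerate}
\item If $\Omega_X(\log D)^{\otimes e}$ contains a big invertible subsheaf, then $\omega_X(D)$ is big.
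\item If $\omega_X(D)$ is pseudo-effective, then every torsion free quotient of $\Omega_X(\log D)^{\otimes e}$ has pseudo-effective determinant.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm_abs}
Suppose that $\sF^{\otimes m}\otimes L^{-k}$ has a moderate section.
\begin{enumerate}
\item If $L$ is big, then $K_X+D$ is big.
\item If $K_X+D$ is pseudo-effective, then so is $\frac{mn}{2}(K_X+D)-c_1(L)$.
\end{enumerate}
\end{thm}
\begin{proof}
We use the two morphisms of Theorem \ref{thm_VZ}. If $L$ is big, then so is $M=L^q\otimes P$. This excludes $e=0$, and Theorem \ref{thm_CP}(1) gives (1).

In (2), the image of the second morphism has pseudo-effective determinant, by Theorem \ref{thm_CP}(2), or trivially if $e'=0$. The target differs from this determinant by an effective divisor. So $Nq(K_X+D)-2q\,c_1(L)-2c_1(P)$ is pseudo-effective. Add $2c_1(P)$ and divide by $2q$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}
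From now on $D_f$ is an arbitrary effective divisor. It remains to produce moderate sections.

\subsection{Semistable morphisms and fiber integrals}\label{sec_ss}
\begin{defn}
The morphism $f$ is {\bf semistable along} a prime divisor $\Gamma\subset X$ if every point of $Y$ above a general point of $\Gamma$ has local coordinates $(y_0,\dots,y_n,w)$ in which
\begin{align}\label{eq_local}
f(y,w)=(t,w)=(y_0^{a_0}\cdots y_j^{a_j},w),\qquad a_0,\dots,a_j\geq1.
\end{align}
It is {\bf strictly semistable along} $\Gamma$ if all the exponents which occur are $1$.
\end{defn}
A desingularization of the pair $(Y,f^{-1}(D_f))$ changes neither $\sF$ nor the family over $U$. We fix any one and replace $Y$ by it. Generic smoothness, applied to the strata of $f^{-1}(D_f)$, shows that $f$ is then semistable along every component of $D_f$. The {\bf ramified divisor} $R_f$ is the reduced sum of the components along which $f$ is not strictly semistable.

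Let $\rho:\wt X\to X$ be a surjective morphism from a smooth projective variety which is finite, hence flat, over $U$. A {\bf model} of $f$ over $\wt X$ is the map $\wt f:\wt Y\to\wt X$ given by a desingularization, isomorphic over $U$, of the closure of $Y\times_X\rho^{-1}(U)$ in $Y\times_X\wt X$. Flat base change gives
\begin{align}\label{eq_bc}
\wt\sF:=\wt f_\ast(\omega_{\wt Y/\wt X}^{\otimes k})\simeq\rho^\ast\sF\quad\text{over }\rho^{-1}(U).
\end{align}
This isomorphism is induced by a ratio of Jacobians, so it is meromorphic on $\wt X$ and hence algebraic. It preserves the fiber integrals $I$.

A {\bf strictly semistable reduction in codimension one} is a model over a smooth finite cover $\wt X$ of a log resolution of $(X,D_f)$ which is strictly semistable along every prime divisor over $D_f$. The reductions of \cite[\S4.1]{Sh} are of this form.

\begin{lem}\label{lem_growth}
Let $f$ be semistable along a component $\Gamma$ of $D_f$. Put $\epsilon=0$ if it is strictly semistable along $\Gamma$, and $\epsilon=1$ otherwise. If $u$ is a section of $\sF^{\otimes m}$ near a general point of $\Gamma$, then $I(t^{km\epsilon}u)=O(|\log|t||^{mn})$.
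\end{lem}
\begin{proof}
By (\ref{eq_I}) we may take $m=1$. By properness it suffices to integrate over a small chart (\ref{eq_local}), in which all $|y_i|<1$. On the smooth fibers, the generator $dy_0\wedge\cdots\wedge dy_n/dt$ of $\omega_{Y/X}$ restricts to
$$\frac{y_0\cdots y_j}{a_0t}\,\lambda,\qquad\lambda=\frac{dy_1}{y_1}\wedge\cdots\wedge\frac{dy_j}{y_j}\wedge dy_{j+1}\wedge\cdots\wedge dy_n.$$
So $t^{k\epsilon}u$ is a bounded multiple of $\lambda^k$. The coordinates $y_1,\dots,y_n$ map the fiber, at most $a_0$ to one, into the part of the unit polydisc where $|y_1|,\dots,|y_j|\geq|t|$. The integral of $|\lambda|^2$ over this region is $O(|\log|t||^j)$.
\end{proof}

For a log resolution $\pi:X'\to X$ we fix a model $f':Y'\to X'$ such that $f'^{-1}(D')$ has simple normal crossing support. We identify $\pi^{-1}(U)$ with $U$, and apply Theorem \ref{thm_abs} to $f'$. By (\ref{eq_bc}), the direct images for $f$ and $f'$ have the same rational sections.

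\subsection{Hyperbolicity}
\begin{proof}[Proof of Theorem \ref{thm_main}(1)]
Take for $X'$ the log resolution used in the given reduction. Let $\rho:\wt X\to X'$ be the finite cover, $\delta$ its degree, and $l=\rank\sF$. Let $L$ be an ample line bundle on $X'$ and $\sA$ a very ample line bundle on $\wt X$.

{\bf Step 1: A section on the cover.} By Kodaira's lemma, $(\det\wt\sF)^a\otimes\rho^\ast L^{-k}\otimes\sA^{1-\delta}$ has a nonzero section for some $a\geq1$. Fix a general point $x_1\in U$. Multiplying by $\delta-1$ suitable sections of $\sA$, we get a section of $(\det\wt\sF)^a\otimes\rho^\ast L^{-k}$ which is nonzero at exactly one point of $\rho^{-1}(x_1)$. Where $\wt\sF$ is locally free, antisymmetrization embeds $\det\wt\sF$ as a subbundle of $\wt\sF^{\otimes l}$. With $m=al$, we thus get a section $\wt s$ of $\wt\sF^{\otimes m}\otimes\rho^\ast L^{-k}$ outside a set of codimension $\geq2$. By Lemma \ref{lem_growth} with $\epsilon=0$, $I(\wt s)$ has logarithmic growth along the components of $\rho^{-1}(D')$.

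{\bf Step 2: The trace.} By (\ref{eq_bc}), the trace $s$ of $\wt s$ is a rational section of $\sF^{\otimes m}\otimes L^{-k}$ on $U$, regular in codimension one. Counting points with multiplicity, $s_x=\sum_{\rho(\wt x)=x}\wt s_{\wt x}$. In particular $s_{x_1}\neq0$. Above a general point of a component of $D'$, the function $\rho^\ast t$ is a unit times a power of a reduced equation of $\rho^{-1}(D')$. So (\ref{eq_I}) shows that $I(s)$ has logarithmic growth along the components of $D'$. Hence $s$ is moderate for $f'$, and $K_{X'}+D'$ is big by Theorem \ref{thm_abs}(1). Its pushforward $K_X+(D_f)_{\rm red}$ is big, and so is $K_X+D_f$.
\end{proof}

\subsection{Arakelov inequalities}
\begin{proof}[Proof of Theorem \ref{thm_main}(2)]
{\bf Step 1: A moderate section.} Put
$$l=\rank W,\qquad m=klr,\qquad L_0=\det W\otimes\sO_X(-mR_f).$$
Outside a set of codimension $\geq2$, antisymmetrization gives an injection $(\det W)^k\to W^{\otimes kl}\to\sF^{\otimes m}$. Equivalently, it gives a nonzero section $s$ of $\sF^{\otimes m}(-kmR_f)\otimes L_0^{-k}$. By Lemma \ref{lem_growth}, $s$ is a moderate section of $\sF^{\otimes m}\otimes L_0^{-k}$ on $X$.

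Let $G$ be the reduced exceptional divisor of $\pi$, and put $L=\pi^\ast L_0\otimes\sO_{X'}(-bG)$. As a rational section on $X'$, $s$ has poles of finite order along $G$. By Lemma \ref{lem_growth} for $f'$, it is therefore moderate for $f'$ and $L$ when $b\gg0$.

{\bf Step 2: The inequalities.} By Theorem \ref{thm_abs}(2), the class $\frac{mn}2(K_{X'}+D')-c_1(L)$ is pseudo-effective. So is its pushforward
$$klr\left(\frac n2\big(K_X+(D_f)_{\rm red}\big)+R_f\right)-c_1(W).$$
Dividing by $l$ and using $D_f\geq(D_f)_{\rm red}$, we see that (\ref{eq_psef}) is pseudo-effective. Intersecting it with the movable class $A_1\cdots A_{d-1}$ gives (\ref{eq_ineq1}). Intersecting it with $\alpha$ gives (\ref{eq_ineq2}), since $(K_X+D_f)\cdot\alpha\geq0$ and $D_f\cdot\alpha\geq0$.
\end{proof}

\begin{rmk}\label{rmk_general}
Pseudo-effectivity entered only through Theorem \ref{thm_CP}(2), and it can be dropped at the cost of an error term. Let $\alpha$ be movable, and let $\nu\geq0$ be the least number such that all nonzero torsion free quotients of $\Omega_{X'}(\log D')$ have $\pi^\ast\alpha$-slope at least $-\nu$. Minimal slopes are additive in tensor products \cite{GKP}. So the target of the second morphism in Theorem \ref{thm_VZ} has degree at least $-e'\nu\geq-dNq\nu$ on $\pi^\ast\alpha$. The proof above then gives, for every $D_f$,
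$$\mu_\alpha(W)\leq rk\left(\frac n2(K_X+D_f)+R_f\right)\cdot\alpha+\frac{rknd}{2}\,\nu.$$
\end{rmk}

\end{document}
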